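\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{la}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{notat}[thm]{Notation}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Zh}{\widehat{\mathbb Z}}
\newcommand{\sq}[1]{\langle#1\rangle}
\DeclareMathOperator{\cf}{cf}
\renewcommand{\phi}{\varphi}

\title[Basic Subgroups and Freeness, the Exact Threshold]{Basic
  Subgroups and Freeness,\\ the Exact Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Call a subgroup $B$ of an abelian group \emph{blocking} if every
subgroup disjoint from $B$ is free.  Blass and Shelah found a non-free,
$\aleph_1$-separable group of size $\aleph_1$ with a blocking basic
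subgroup.  We show that, whenever there is any non-free, $\kappa$-free
group of uncountable size $\kappa$, there is for each finite $n$ a
non-free, $\kappa$-separable one with $n$ independent blocking basic
subgroups.  This is best possible: a torsion-free group that has $n$
independent blocking subgroups for every $n$ is free.  The latter
result strengthens a theorem of Blass and Irwin.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, ``group'' means abelian group.  Two subgroups are
\emph{disjoint} if they meet only in $0$, and a family of subgroups is
\emph{independent} if its sum is direct.  A subgroup $B$ of a
torsion-free group $G$ is
\begin{itemize}
\item \emph{basic} if $B$ is free and $G/B$ is torsion-free and
  divisible,
\item \emph{blocking} if every subgroup of $G$ disjoint from $B$ is
  free.
\end{itemize}
For an uncountable cardinal $\kappa$, a group is \emph{$\kappa$-free} if
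its subgroups of size $<\kappa$ are free.  It is \emph{strongly
$\kappa$-free} if, in addition, each subset of size $<\kappa$ lies in a
subgroup of size $<\kappa$ with $\kappa$-free quotient.  It is
\emph{$\kappa$-separable} if each subset of size $<\kappa$ lies in a
free direct summand of size $<\kappa$.  Each of these three properties
implies the ones before it.

Benabdallah and Irwin \cite{p-gp} showed that a $p$-group without
elements of infinite height is a direct sum of cyclic groups as soon as
this holds for all the subgroups disjoint from one basic subgroup.
Irwin asked for a torsion-free analog, and Blass and Irwin \cite{tf}
obtained the following one.

\begin{thm}\label{bi}
A torsion-free group is free if it has a basic subgroup of infinite rank
and all its basic subgroups are blocking.
\end{thm}

Blass and Shelah \cite{bs} then proved that a single blocking basic
subgroup is not enough.

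\begin{thm}\label{bs}
There is a non-free, $\aleph_1$-separable group of size $\aleph_1$ with
a blocking basic subgroup of rank $\aleph_1$.
\end{thm}

These results leave two questions open.  First, how close to free can a
counterexample be?  The group in Theorem~\ref{bs} is not
$\aleph_2$-free, so one might hope that more almost-freeness would
rescue Irwin's criterion.  Second, if one basic subgroup is too few, how
many are needed?  The next two theorems answer both questions, in ZFC.
The Gamma invariant is recalled in Section~\ref{constr}.

\begin{thm}\label{main}
Let $A$ be a non-free, $\kappa$-free group of uncountable size $\kappa$,
and let $n$ be a positive integer.  There are a non-free,
$\kappa$-separable group $G$ of size $\kappa$ and basic subgroups $B_s$
of $G$, for $s\in\omega$, each of rank $\kappa$, such that
\begin{enumerate}
\item[(a)] every $B_s$ is blocking,
\item[(b)] any $n$ of the $B_s$ are independent, and
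\item[(c)] $G/N\cong A$ for some free subgroup $N$ of $G$.
\end{enumerate}
If $A$ is strongly $\kappa$-free, then $\Gamma(G)$ can be any prescribed
non-zero element $\leq\Gamma(A)$.
\end{thm}

\begin{thm}\label{positive}
A torsion-free group is free if, for every finite $n$, it has $n$
independent blocking subgroups.
\end{thm}

By Theorem~\ref{main}, $\kappa$-separable counterexamples of size
$\kappa$ exist exactly when non-free, $\kappa$-free groups of size
$\kappa$ exist.  The class of these $\kappa$ contains $\aleph_1$ and
$\aleph_{\omega+1}$, and it is closed under $\kappa\mapsto\kappa^+$ and
$\kappa\mapsto\aleph_{\kappa+1}$ \cite{eklof,ms}.  If $V=L$, it consists
of the uncountable regular cardinals that are not weakly compact; see
\cite[Chapter~VII]{em}.  The Gamma invariants of these counterexamples
are exactly the non-zero Gamma invariants of strongly $\kappa$-free
groups of size $\kappa$.

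Theorem~\ref{positive} implies Theorem~\ref{bi}, because a group with a
basic subgroup of infinite rank has an infinite independent family of
basic subgroups (Remark~\ref{recover}).  So it suffices to test the
members of one such family.  By Theorem~\ref{main}, no fixed finite
number of independent basic subgroups suffices, and neither does an
infinite pairwise disjoint family.

Besides \cite{bs}, the closest earlier work is Shelah's theorem
\cite{sh521} that a non-free, $\kappa$-free group of size $\kappa$ gives
rise to a non-free, $\kappa$-separable one.  Its proof rests on the
$\lambda$-systems of \cite{sh161}.  We do not use that theorem, and our
argument reproves it, but we take from it the idea of obtaining
projections by matching the cofinality of a point of the stationary set
with the structure attached to that point.  From \cite{bs} comes the
idea of making the successive quotients resemble a finite-rank group of
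Fuchs and Loonstra \cite{ex2}.

Section~\ref{constr} describes one step of a recursive construction.
Section~\ref{proofs} verifies its properties and carries out the
recursion, proving Theorem~\ref{main}.  Section~\ref{criteria} proves
Theorem~\ref{positive}.  It also characterizes the strongly
$\kappa$-free groups of size $\kappa$ that have a blocking basic
subgroup, in terms of the quotients in a filtration.

\section{Construction}\label{constr}

We use two standard theorems, both in \cite[Chapter~IV]{em}.
Pontryagin's criterion says that a countable torsion-free group is free
if its finite-rank subgroups are.  Shelah's singular compactness theorem
\cite{sing} says that a $\kappa$-free group of singular size $\kappa$ is
free.  Considering a non-free subgroup of least size, we obtain:
\begin{itemize}
\item[$(*)$] Every non-free, torsion-free group has a non-free subgroup
  that either has finite rank or is $\kappa$-free of regular uncountable
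  size $\kappa$.
\end{itemize}

From now on $\kappa$ is regular and uncountable, \emph{small} means of
size $<\kappa$, and \emph{almost all} means all in some closed unbounded
subset (club) of $\kappa$.  A \emph{filtration} of a group $G$ of size
$\leq\kappa$ is a continuous increasing chain
$\sq{G_\alpha:\alpha<\kappa}$ of small subgroups with union $G$.  Any
two filtrations agree at almost all $\alpha$.  Consequently, if $G$ is
free, or torsion-free, then so is $G/G_\alpha$ for almost all $\alpha$.
Also, if $U_1,\dots,U_k$ are independent subgroups, then their images in
$G/G_\alpha$ are independent for almost all $\alpha$; to see this,
compare the filtrations $G_\alpha\cap\bigoplus U_i$ and
$\bigoplus(G_\alpha\cap U_i)$.

If $G$ is $\kappa$-free of size $\kappa$, then $\Gamma(G)$ is the class,
modulo non-stationary sets, of
$\{\alpha:G/G_\alpha\text{ is not $\kappa$-free}\}$.  It is $0$ if and
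only if $G$ is free \cite[Section~IV.1]{em}.

We prepare the set-theoretic ingredient first.

\begin{df}
Let $\mu$ be an uncountable regular cardinal.  A group $Q$ is a
\emph{$\mu$-limit} if there is an epimorphism $p:F\to Q$ whose kernel is
the union of an increasing chain $\sq{N_i:i<\mu}$ of subgroups with
every $F/N_i$ free.
\end{df}

If $F'$ is a subgroup of $F$, then the groups $F'/(F'\cap N_i)$ are also
free.  So subgroups of $\mu$-limits are $\mu$-limits, and for infinite
$Q$ we may take $|F|=|Q|$.

\begin{la}\label{limit}
Let $Q$ be a non-free, torsion-free $\mu$-limit.  Then $\mu\leq|Q|$.  If
$\mu<|Q|=\kappa$ and $\sq{Q_\alpha}$ is a filtration of $Q$, then
$Q/Q_\alpha$ is a $\mu$-limit for almost all $\alpha$.
\end{la}

\begin{proof}
Take $|F|=|Q|$.  If $\mu>|Q|$, then $\ker p$ equals some $N_i$ and $Q$
is free.  For the second assertion, let $\sq{F_\alpha}$ be a filtration
of $F$.  For each $i$, its image in the free group $F/N_i$ is a
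filtration, so $F/(N_i+F_\alpha)$ is free for almost all $\alpha$.
Since $\mu<\kappa$, almost every $\alpha$ satisfies this for all $i$ at
once, and also satisfies $p(F_\alpha)=Q_\alpha$.  For such $\alpha$, the
kernel of $F\to Q/Q_\alpha$ is $\bigcup_i(N_i+F_\alpha)$.
\end{proof}

\begin{la}\label{filt}
Let $A$ be non-free and $\kappa$-free of size $\kappa$.  There are a
filtration $\sq{A_\alpha}$ by pure subgroups and a stationary set $S_0$
of limit ordinals such that, for each $\delta\in S_0$, the group
$A_{\delta+1}/A_\delta$ is not free and, if $\cf\delta$ is uncountable,
is a $\cf\delta$-limit.  If $A$ is strongly $\kappa$-free, we can
arrange that $S_0$ represents $\Gamma(A)$.
\end{la}

\begin{proof}
If $A$ is strongly $\kappa$-free, choose a filtration with $A_0=0$ and
every $A/A_{\alpha+1}$ $\kappa$-free.  Its members are pure.  The group
$A/A_\delta$ is $\kappa$-free if and only if $A_{\delta+1}/A_\delta$ is
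free.  So the set $S_0$ of limit ordinals where this fails represents
$\Gamma(A)$.  For $\delta\in S_0$, take an increasing sequence
$\sq{\gamma_i:i<\cf\delta}$ of successor ordinals cofinal in $\delta$.
Then $A_\delta=\bigcup_iA_{\gamma_i}$, and each
$A_{\delta+1}/A_{\gamma_i}$ is free.

Otherwise, there is a small set $Z$ such that $A/U$ is not $\kappa$-free
for any small subgroup $U\supseteq Z$.  We can then build a filtration
by pure subgroups, with $Z\subseteq A_0$, in which no
$A_{\alpha+1}/A_\alpha$ is free.  Let $S_0$ be the set of ordinals below
$\kappa$ of cofinality $\omega$.
\end{proof}

The next definitions describe what will be carried through the
recursion.  Fix the integer $n$ of Theorem~\ref{main}; we may assume
$n\geq2$.

\begin{df}
A \emph{presentation} is a pair $(P,R)$ in which $P$ is a free group and
$R$ is a linearly independent subset of $P$.  A set $R'\subseteq R$ is
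\emph{loose} if every function from $R$ to any group that vanishes
outside $R'$ extends to a homomorphism on $P$.  For an infinite regular
cardinal $\mu$, the presentation is \emph{$\mu$-loose} if $R$ is the
union of an increasing $\mu$-sequence of loose sets.
\end{df}

Subsets of loose sets are loose.  Here and elsewhere, chains need not
increase strictly.

\begin{df}
An \emph{$n$-system} in a group is a sequence $\sq{C_s:s\in\omega}$ of
blocking subgroups, any $n$ of which are independent.  A
\emph{substitute} for a torsion-free group $Q$ consists of
\begin{itemize}
\item a presentation $(P,R)$ such that $|P|\leq|Q|$ and $E=P/\sq R$ is
  not free,
\item a homomorphism $E\to Q$, not necessarily onto, with free kernel,
  and
\item an $n$-system in $E$.
\end{itemize}
The substitute is \emph{$\mu$-loose} if its presentation is.
\end{df}

Each member of an $n$-system is free, being disjoint from another
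member.

The group-theoretic ingredient is a substitute for groups of finite
rank.  Let $\Zh=\prod_p\Z_p$ be the product of the rings of $p$-adic
integers, and let $\mathbb A=\Q\otimes\Zh$.  Recall that
$\Q+\Zh=\mathbb A$ and $\Q\cap\Zh=\Z$.

\begin{la}\label{generic}
There is $\pi=(\pi_1,\dots,\pi_n)\in\Zh^n$ such that $\phi(\pi)$ is
invertible in $\mathbb A$ for every non-zero
$\phi\in\Q[t_1,\dots,t_n]$.
\end{la}

\begin{proof}
List the non-zero polynomials with integer coefficients as
$\phi_1,\phi_2,\dots$.  For $k\geq0$, choose $a_k\in\Z^n$ such that
$d_k=\prod_{j\leq k}\phi_j(a_k)\neq0$; here $d_0=1$.  For each prime
$p$, let $k(p)$ be the largest $k\leq p$ with $p\nmid d_k$.  Then
$k(p)\to\infty$ as $p\to\infty$.  Since the cosets of $p\Z_p$ are
uncountable, we can choose $\pi^{(p)}\in\Z_p^n$ congruent to $a_{k(p)}$
modulo $p$ and with coordinates algebraically independent over $\Q$.
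Let $\pi$ have these components.  Each $\phi_j(\pi^{(p)})$ is non-zero,
and it is a unit of $\Z_p$ when $k(p)\geq j$, hence for all but finitely
many $p$.  So $\phi_j(\pi)$ is a positive integer times a unit of $\Zh$.
\end{proof}

\begin{la}\label{finite}
Every non-free, torsion-free group $Q$ of finite rank has an
$\aleph_0$-loose substitute.
\end{la}

\begin{proof}
Regard $Q$ as a subgroup of $\Q^d$, and let
\[
E=\{(v_0,\dots,v_n)\in Q\times(\Q^d)^n:
 v_i-\pi_iv_0\in\Zh^d\text{ for }1\leq i\leq n\}.
\]
Projection to $v_0$ maps $E$ onto $Q$, with kernel
$\{0\}\times(\Z^d)^n$.  As $Q$ is not finitely generated, neither is
$E$, and so the finite-rank group $E$ is not free.  For $s\in\omega$ put
\[
C_s=\{(0,u,su,\dots,s^{n-1}u):u\in\Z^d\}.
\]
Any $n$ of these are independent, by the Vandermonde determinant.

Suppose $H\subseteq E$ is disjoint from $C_s$.  Then $\Q H\cap\Q C_s=0$,
so some $\Q$-linear map $(\Q^d)^{n+1}\to\Q^d$ vanishes on $H$ and sends
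$(0,u,su,\dots,s^{n-1}u)$ to $u$.  Write it as $\sum_{i=0}^nT_iv_i$ with
rational matrices $T_i$.  The polynomial $\det(T_0+\sum_{i\geq1}t_iT_i)$
is non-zero, because its homogeneous part of degree $d$ takes the value
$1$ at $(1,s,\dots,s^{n-1})$.  By Lemma~\ref{generic}, the matrix
$T=T_0+\sum_{i\geq1}\pi_iT_i$ is invertible over $\mathbb A$.  For
$(v_0,\dots,v_n)\in H$ we have
\[
v_0=\sum_{i=1}^nT^{-1}T_i(\pi_iv_0-v_i).
\]
Choose $m\geq1$ such that all the matrices $mT^{-1}T_i$ have entries in
$\Zh$.  Then $mv_0\in\Zh^d$, and therefore $mv_i\in\Zh^d\cap\Q^d=\Z^d$
for all $i$.  Thus $mH\subseteq\Z^{d(n+1)}$, and $H$ is free.  So the
$C_s$ form an $n$-system.

Finally, write $E$ as the union of an increasing sequence of finitely
generated, hence free, subgroups $L_k$.  Let $P=\bigoplus_kL_k$, with
injections $\iota_k$.  Let $R^{(k)}$ consist of the elements
$\iota_k(b)-\iota_{k+1}(b)$, where $b$ ranges over a basis of $L_k$, and
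let $R=\bigcup_kR^{(k)}$.  Then $R$ is linearly independent and
$P/\sq R\cong E$.  A function on $R$ that vanishes outside
$\bigcup_{j<k}R^{(j)}$ extends to $P$: use $0$ on the summands with
index $\geq k$, and then solve for the values on the bases of
$L_{k-1},\dots,L_0$ in that order.  So $(P,R)$ is $\aleph_0$-loose.
\end{proof}

We now describe the step that assembles small substitutes into a large
one.  That suitable data exist will be shown in
Subsection~\ref{recursion}.

\begin{notat}\label{data}
Fix a $\kappa$-free group $A$ of size $\kappa$, a filtration
$\sq{A_\alpha}$ by pure subgroups, and a stationary set
$S\subseteq\kappa$ of limit ordinals.  For each $\delta\in S$, fix a
$\cf\delta$-loose substitute for $A_{\delta+1}/A_\delta$.  Write its
parts as $(P_\delta,R_\delta)$, $E_\delta=P_\delta/\sq{R_\delta}$,
$f_\delta:E_\delta\to A_{\delta+1}/A_\delta$, and
$\sq{C_{\delta,s}:s\in\omega}$.  For $\delta\notin S$, let $P_\delta$,
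$E_\delta$, $f_\delta$, and $C_{\delta,s}$ be zero and let $R_\delta$ be
empty.

For $\delta\in S$, lift $f_\delta$ to a homomorphism
$g_\delta:P_\delta\to A_{\delta+1}$, so that
$g_\delta(R_\delta)\subseteq A_\delta$.  Write $R_\delta$ as an
increasing union of loose sets $R_{\delta,i}$ for $i<\cf\delta$, and
take an increasing sequence $\sq{\gamma_i:i<\cf\delta}$ cofinal in
$\delta$.  For $r\in R_\delta$, put $\eta(\delta,r)=\gamma_i$, where $i$
is least with $r\in R_{\delta,i}$.  Then $\eta(\delta,r)<\delta$, and
\begin{equation}\label{tags}
\{r\in R_\delta:\eta(\delta,r)<\alpha\}\text{ is loose for every }
\alpha<\delta.
\end{equation}
\end{notat}

\begin{df}\label{G}
Let $X$ be the free group on symbols $x_{a,\beta}$ for $a\in A$ and
$\beta<\kappa$, and let $P=X\oplus\bigoplus_{\delta\in S}P_\delta$.  For
$r\in R_\delta$ put
\[
x(r)=x_{g_\delta(r),\,\eta(\delta,r)}\qquad\text{and}\qquad r^*=r-x(r).
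\]
Let $R$ be the set of all these $r^*$, and let $G=P/\sq R$.
\end{df}

Let $X_\alpha$ be generated by the $x_{a,\beta}$ with $a\in A_\alpha$
and $\beta<\alpha$.  Thus $x(r)\in X_\delta$ for $r\in R_\delta$.  Put
\[
P^\alpha=X_\alpha\oplus\bigoplus_{\delta<\alpha}P_\delta,\qquad
R^\alpha=\{r^*:r\in R_\delta\text{ for some }\delta<\alpha\},
\]
and let $G_\alpha$ be the image of $P^\alpha$ in $G$.  These images form
a filtration with $G_0=0$.

A linear combination of members of $R$ that involves some $r^*$ with
$r\in R_\delta$ has a non-zero component in $P_\delta$.  Hence $R$ is
linearly independent and $P^\alpha\cap\sq R=\sq{R^\alpha}$.  It follows
that $G_\alpha=P^\alpha/\sq{R^\alpha}$ and
\begin{equation}\label{quot}
G_{\alpha+1}/G_\alpha=(X_{\alpha+1}/X_\alpha)\oplus E_\alpha,
\end{equation}
where the first summand is free.

\begin{df}
Lift each of the free groups
$C_{\delta,s}\subseteq G_{\delta+1}/G_\delta$ isomorphically to a
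subgroup of $G_{\delta+1}$.  For $s\in\omega$, let $C_s$ be the sum of
these lifts over all $\delta\in S$.
\end{df}

\section{Proofs}\label{proofs}

The first five subsections show that the objects just defined form a
substitute for $A$, with some additional properties.  The last two
complete the proof of Theorem~\ref{main}.

\subsection{$G$ is $\kappa$-free}\label{kfree}

The homomorphism $P\to A$ that sends $x_{a,\beta}$ to $a$ and agrees
with $g_\delta$ on each $P_\delta$ vanishes on $R$.  It induces an
epimorphism $f:G\to A$ with $f(G_\alpha)\subseteq A_\alpha$.  In
particular, $|G|=|P|=\kappa$.  We claim that $N=\ker f$ is free.

The induced map $\bar f:G_{\alpha+1}/G_\alpha\to A_{\alpha+1}/A_\alpha$
agrees with $f_\alpha$ on $E_\alpha$.  So $\ker\bar f\cap E_\alpha$ is
free.  By \eqref{quot}, the quotient of $\ker\bar f$ by this subgroup
embeds in the free group $X_{\alpha+1}/X_\alpha$.  Hence $\ker\bar f$ is
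free.  As $(N\cap G_{\alpha+1})/(N\cap G_\alpha)$ embeds in
$\ker\bar f$, the group $N$ is the union of a continuous chain that
starts at $0$ and has free successive quotients.  This proves the claim.

If $U\subseteq G$ is small, then $U\cap N$ and $f(U)$ are free, and so
$U$ is free.

\subsection{$G$ is $\kappa$-separable}

\begin{la}\label{extend}
If $\alpha\notin S$, then every homomorphism $h$ from $P^\alpha$ to any
group extends to a homomorphism on $P$ that vanishes on $R-R^\alpha$.
\end{la}

\begin{proof}
Extend $h$ to $X$ by sending the generators outside $X_\alpha$ to $0$.
It remains to define $h$ on $P_\delta$ for $\delta\in S$ with
$\delta>\alpha$.  The function $r\mapsto h(x(r))$ on $R_\delta$ vanishes
unless $\eta(\delta,r)<\alpha$.  By \eqref{tags}, it extends to a
homomorphism on $P_\delta$.  Use this as $h$ on $P_\delta$.  Then
$h(r^*)=0$ for all $r\in R_\delta$.
\end{proof}

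Applied to the quotient map $P^\alpha\to G_\alpha$, the lemma yields a
projection of $G$ onto $G_\alpha$.  So $G_\alpha$ is a direct summand
whenever $\alpha\notin S$.  Every small subset of $G$ lies in some
$G_{\alpha+1}$, which is therefore a small, free direct summand.

\subsection{$G$ is not free}\label{notfree}

For $\alpha\notin S$, the group $G/G_\alpha$ is isomorphic to a subgroup
of $G$ and so is $\kappa$-free.  For $\delta\in S$, the group
$G/G_\delta$ has the small, non-free subgroup $E_\delta$.  Thus $S$
represents $\Gamma(G)$, and $G$ is not free.

\subsection{The presentation of $G$ is loose}\label{loose}

First, $(P,R)$ is $\kappa$-loose.  Indeed, since $G_{\alpha+1}$ is free,
$R^{\alpha+1}$ is a basis of a direct summand of $P^{\alpha+1}$.  So
every function on $R^{\alpha+1}$ extends to a homomorphism on
$P^{\alpha+1}$.  By Lemma~\ref{extend}, it extends further to $P$ so as
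to vanish on the rest of $R$.  Thus each $R^{\alpha+1}$ is loose.

Second, if $(P_\delta,R_\delta)$ is $\mu$-loose for every $\delta\in S$,
then $(P,R)$ is $\mu$-loose.  For this it suffices to observe that, if
each $R'_\delta\subseteq R_\delta$ is loose, then so is
$\{r^*:r\in R'_\delta,\ \delta\in S\}$.  The required extension is
obtained by using $0$ on $X$ and treating each $P_\delta$ separately.

\subsection{Subgroups of $G$ disjoint from $C_s$ are free}\label{block}

We shall use the following observation several times.
\begin{itemize}
\item[$(**)$] Let $C$ be blocking in $K$, and let $K\subseteq L$.  If a
  subgroup $H$ of $L$ is disjoint from $C$ and has free image in $L/K$,
  then $H$ is free.
\end{itemize}
The reason is that both $H\cap K$ and $H/(H\cap K)$ are free.

The next definition and lemma concern an arbitrary group $G$ of size
$\kappa$ with a filtration.

\begin{df}
A subgroup $B$ of $G$ \emph{blocks at} $\delta$ if every small subgroup
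of $G/G_\delta$ that is disjoint from the image of $B$ is free.
\end{df}

\begin{la}\label{up}
If $G$ is $\kappa$-free and $B$ blocks at almost all $\delta$, then $B$
is blocking.
\end{la}

\begin{proof}
Let $H$ be disjoint from $B$.  There is a club $D$ of ordinals $\delta$
such that $B$ blocks at $\delta$ and the images of $H$ and $B$ in
$G/G_\delta$ are disjoint.  If $\delta<\delta'$ are consecutive in $D$,
then $(H\cap G_{\delta'})/(H\cap G_\delta)$ is isomorphic to a small
subgroup of the image of $H$ in $G/G_\delta$, and so it is free.  As
$H\cap G_{\min D}$ is also free, $H$ is free.
\end{proof}

Return to the group of Definition~\ref{G}.  For every $\delta$, the
image of $C_s$ in $G/G_\delta$ includes the blocking subgroup
$C_{\delta,s}$ of $E_\delta$.  The quotient $(G/G_\delta)/E_\delta$ is
$\kappa$-free, since it has the free subgroup $X_{\delta+1}/X_\delta$
with $\kappa$-free quotient $G/G_{\delta+1}$.  By $(**)$, $C_s$ blocks
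at $\delta$.  By Lemma~\ref{up}, $C_s$ is blocking.

Suppose there were a non-trivial relation among $n$ of the $C_s$.  Write
its terms as sums of elements of the chosen lifts, and take the largest
$\delta$ for which a non-zero element occurs.  Reducing modulo
$G_\delta$ gives a non-trivial relation among $n$ of the $C_{\delta,s}$,
which is impossible.  So the $C_s$ form an $n$-system.

\subsection{Loose substitutes exist}\label{recursion}

\begin{prop}\label{exist}
Let $Q$ be non-free and torsion-free.  Let $M$ be a finite set of
uncountable regular cardinals such that $Q$ is a $\mu$-limit for each
$\mu\in M$.  Then $Q$ has a substitute that is $\mu$-loose for all
$\mu\in M\cup\{\aleph_0\}$.
\end{prop}

\begin{proof}
We use induction on $|Q|$, for all $M$ simultaneously.  Non-free
subgroups of $Q$ inherit the hypotheses, and a substitute for a subgroup
is a substitute for $Q$.  By $(*)$, we may therefore assume that $Q$ has
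finite rank or is $\kappa$-free of regular uncountable size $\kappa$.
In the first case, $M$ is empty by Lemma~\ref{limit}, and
Lemma~\ref{finite} applies.

In the second case, all members of $M$ are $\leq\kappa$ by
Lemma~\ref{limit}.  Take $\sq{Q_\alpha}$ and $S_0$ from
Lemma~\ref{filt}.  Let $S$ consist of those $\delta\in S_0$ such that
$Q/Q_\delta$ is a $\mu$-limit for all $\mu\in M-\{\kappa\}$.  This set
is stationary, again by Lemma~\ref{limit}.  For $\delta\in S$, the group
$Q_{\delta+1}/Q_\delta$ is small, torsion-free, and non-free.  It is a
$\mu$-limit for every uncountable $\mu$ in
\[
M_\delta=(M-\{\kappa\})\cup\{\aleph_0,\cf\delta\}.
\]
By the induction hypothesis, it has a substitute that is $\mu$-loose for
all $\mu\in M_\delta$.

We thus have data as in Notation~\ref{data}, with $A=Q$.  By
Subsections~\ref{kfree}, \ref{notfree}, and \ref{block}, the
construction yields a substitute for $Q$.  By Subsection~\ref{loose}, it
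is $\kappa$-loose and is $\mu$-loose for all
$\mu\in(M-\{\kappa\})\cup\{\aleph_0\}$.
\end{proof}

\subsection{The $C_s$ extend to basic subgroups}

\begin{la}\label{basic}
Let $G$ be a torsion-free group with pure free subgroups $C_s$ for
$s\in\omega$, and let $F$ be free of infinite rank $\lambda\geq|G|$.
Then $G\oplus F$ has basic subgroups $B_s\supseteq C_s$ of rank
$\lambda$ such that, for each $J\subseteq\omega$, if $\sq{C_s:s\in J}$
is independent then so is $\sq{B_s:s\in J}$.
\end{la}

\begin{proof}
Write $F=\bigoplus_{s,k\in\omega}F_{s,k}$ with every summand of rank
$\lambda$.  Put $W=G\oplus F$ and
\[
F_s=\bigoplus_kF_{s,k},\qquad
U_s=G\oplus\bigoplus_{t\neq s}F_t,\qquad
W_k=G\oplus\bigoplus_{t\in\omega,\ l<k}F_{t,l}.
\]
Let $D_s=\Q\otimes(U_s/C_s)$.  The natural map $\theta_s:U_s\to D_s$ has
kernel $C_s$.  Let $D_{s,k}$ be the $\Q$-span of
$\theta_s(U_s\cap W_k)$, and choose a homomorphism $\psi_s:F_s\to D_s$
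that maps each $F_{s,k}$ onto $D_{s,k}$.  Define $B_s$ to be the kernel
of the epimorphism
\[
W=U_s\oplus F_s\to D_s,\qquad u+z\mapsto\theta_s(u)+\psi_s(z).
\]
Then $W/B_s$ is torsion-free and divisible.  Also $B_s\cap U_s=C_s$ and
$B_s/C_s$ embeds in $F_s$, so $B_s$ is free.  It maps onto $F/2F$, so
its rank is $\lambda$.

Consider a finite relation $\sum_{s\in J}(u_s+z_s)=0$, where
$u_s\in U_s$, $z_s\in F_s$, and $u_s+z_s\in B_s$.  Suppose the $z_s$ are
not all $0$.  Let $k$ be largest such that some $z_t$ has a non-zero
component in $F_{t,k}$.  For every $s$ we have
$\theta_s(u_s)=-\psi_s(z_s)\in D_{s,k}$.  So a non-zero multiple of
$u_s$ lies in $W_k+C_s=W_k$, and hence $u_s\in W_k$.  But then nothing
in the relation cancels the $F_{t,k}$-component of $z_t$.  Thus all the
$z_s$ are $0$, and the relation is one among elements $u_s\in C_s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
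By singular compactness, $\kappa$ is regular.  Take $\sq{A_\alpha}$ and
$S_0$ from Lemma~\ref{filt}.  Let $S$ be $S_0$ or, if a Gamma invariant
has been prescribed, a subset of $S_0$ representing it.
Proposition~\ref{exist} supplies a $\cf\delta$-loose substitute for
$A_{\delta+1}/A_\delta$ for each $\delta\in S$.  Let $G$, $N$, and the
$C_s$ result from the construction.

The purifications of the $C_s$ again form an $n$-system, so they are
free.  Apply Lemma~\ref{basic} to them, with $F$ of rank $\kappa$.  Any
$n$ of the resulting basic subgroups $B_s$ are independent, and each is
blocking in $G\oplus F$ by $(**)$.  Like $G$, the group $G\oplus F$ is
$\kappa$-separable of size $\kappa$, with Gamma invariant represented by
$S$.  Its quotient by the free group $N\oplus F$ is $A$.  So $G\oplus F$
is the required group.
\end{proof}

\section{Criteria}\label{criteria}

\subsection{Blocking subgroups block almost everywhere}

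Both results of this section rest on a converse to Lemma~\ref{up}.
Non-free subgroups were built from lifts along a stationary set in
\cite{disj}.  Here we must also avoid a given subgroup, and we use
divisibility to make the lifts exist.

\begin{la}\label{down}
Let $G$ be torsion-free of size $\kappa$, with a filtration
$\sq{G_\alpha}$.  Every blocking subgroup $B$ of $G$ blocks at almost
all $\delta$.
\end{la}

\begin{proof}
If $G/B$ has torsion-free rank $<\kappa$, then for almost all $\delta$
the group $G/G_\delta$ is torsion-free while $G/(B+G_\delta)$ is
torsion.  For such $\delta$, no non-zero subgroup of $G/G_\delta$ is
disjoint from the image of $B$.

So assume that $G/B$ has torsion-free rank $\kappa$, and suppose $B$
fails to block at all $\delta$ in a stationary set $T$.  For
$\delta\in T$, choose a small subgroup $K_\delta\supseteq G_\delta$ such
that $K_\delta/G_\delta$ is not free and
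$K_\delta\cap B\subseteq G_\delta$.  We build a continuous increasing
chain of small subgroups $H_\delta$ disjoint from $B$, starting with
$H_0=0$.  The passage from $H_\delta$ to $H_{\delta+1}$ has two steps.

First, suppose that $\delta\in T$, that $H_\delta\subseteq G_\delta$,
and that $G_\delta/H_\delta$ is divisible.  Divisible subgroups are
direct summands, so we can write
\[
K_\delta/H_\delta=(G_\delta/H_\delta)\oplus(H'_\delta/H_\delta).
\]
Then $H'_\delta/H_\delta\cong K_\delta/G_\delta$ is not free.  Moreover,
$H'_\delta\cap B\subseteq H'_\delta\cap G_\delta=H_\delta$, so
$H'_\delta$ is disjoint from $B$.  If the suppositions do not all hold,
put $H'_\delta=H_\delta$.

Second, choose elements $z_{\delta,g,m}\in G$, for $g\in G_\delta$ and
$m\geq1$, such that no non-trivial integer combination of them lies in
$B+G_\delta+H'_\delta$.  The assumption on the rank of $G/B$ makes this
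possible.  Let $H_{\delta+1}$ be generated by $H'_\delta$ and all the
elements $g-mz_{\delta,g,m}$.  A member of $H_{\delta+1}\cap B$ can
involve none of these new generators, so it lies in $H'_\delta$ and is
$0$.

Let $H=\bigcup_\delta H_\delta$.  Almost every $\delta$ is a limit
ordinal such that, for all $\alpha<\delta$, the group $G_\delta$
includes $H_{\alpha+1}$ and contains all the $z_{\alpha,g,m}$.  For such
$\delta$, we have $H_\delta\subseteq G_\delta$, and $G_\delta/H_\delta$
is divisible by the second step.  If also $\delta\in T$, then
$H/H_\delta$ is not free by the first step.  This happens for a
stationary set of $\delta$, so $H$ is not free.  As $H$ is disjoint from
$B$, this is a contradiction.
\end{proof}

\subsection{Many independent blocking subgroups force freeness}

\begin{proof}[Proof of Theorem~\ref{positive}]
Suppose $G$ is a counterexample of least size.  The hypothesis of the
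theorem passes to subgroups, by intersecting.  By $(*)$, we may assume
that $G$ has finite rank or is $\kappa$-free of regular uncountable size
$\kappa$.  Since $G$ is not free, its blocking subgroups are non-zero.
So if $G$ had finite rank $d$, it could not have $d+1$ independent ones.

In the remaining case, fix a filtration of $G$ and, for each $n$, a
family of $n$ independent blocking subgroups.  Only countably many
subgroups are involved.  So for almost all $\delta$, the group
$G/G_\delta$ is torsion-free, each family has independent images in it,
and, by Lemma~\ref{down}, every member of every family blocks at
$\delta$.  As $\Gamma(G)\neq0$, for some such $\delta$ the group
$G/G_\delta$ has a small, non-free subgroup $K$.  Intersecting the
images with $K$, we find $n$ independent blocking subgroups of $K$ for
every $n$.  Thus $K$ is a smaller counterexample.
\end{proof}

\begin{rmk}\label{recover}
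Let $B$ be a basic subgroup of infinite rank in a torsion-free group.
Lemma~\ref{basic}, applied with $G=0$ and $F=B$, gives an infinite
independent family of basic subgroups of $B$.  These are also basic in
the whole group.  Hence Theorem~\ref{positive} implies
Theorem~\ref{bi}.
\end{rmk}

\subsection{Which groups have a blocking basic subgroup}

\begin{thm}\label{char}
Let $G$ be strongly $\kappa$-free of regular uncountable size $\kappa$,
with a filtration such that every $G/G_{\alpha+1}$ is $\kappa$-free.
The following are equivalent.
\begin{enumerate}
\item[(i)] $G$ has a blocking basic subgroup.
\item[(ii)] $G$ has a pure, free, blocking subgroup.
\item[(iii)] For almost all $\delta$, the group $G_{\delta+1}/G_\delta$
  has a pure, free, blocking subgroup.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (i) implies (ii).  Let $B$ be as in (ii).  For almost all
$\delta$, the groups $B/(B\cap G_\delta)$ and $G/(B+G_\delta)$ are
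respectively free and torsion-free, and $B$ blocks at $\delta$ by
Lemma~\ref{down}.  The image of $B$ in $G/G_\delta$, intersected with
$G_{\delta+1}/G_\delta$, then witnesses (iii).

Assume (iii).  Choose a club $D$ of limit ordinals $\delta$ for which
$G_{\delta+1}/G_\delta$ has a pure, free, blocking subgroup $C^\delta$.
Write $\delta'$ for the next element of $D$ after $\delta$.  By thinning
$D$, arrange that the free group $G_{\delta'}/G_{\delta+1}$ always has
infinite rank at least $|G_{\delta+1}|$.  By Lemma~\ref{basic},
$G_{\delta'}/G_\delta$ has a basic subgroup $B^\delta\supseteq
C^\delta$.  Lift each $B^\delta$ isomorphically to $G_{\delta'}$, and
let $B$ be the sum of $G_{\min D}$ and these lifts.

This sum is direct, so $B$ is free.  The images of the $G_\delta$ in
$G/B$, for $\delta\in D$, form a continuous chain starting at $0$.  Its
successive quotients $(G_{\delta'}/G_\delta)/B^\delta$ are torsion-free
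and divisible, so $B$ is basic.  Since $G/G_{\delta+1}$ is
$\kappa$-free, $(**)$ shows that $B$ blocks at each $\delta\in D$.  By
Lemma~\ref{up}, $B$ is blocking.
\end{proof}

For $\kappa=\aleph_1$, the theorem reduces the problem to countable
groups, which we do not attempt to classify.  It also shows that some
change of group is unavoidable in Theorem~\ref{main}.  Let $A$ be one of
the usual $\aleph_1$-separable groups \cite[Section~VIII.1]{em} in which
$A_{\delta+1}/A_\delta$ includes a copy of $\Q$ for stationarily many
$\delta$.  A pure free subgroup of a torsion-free group is disjoint from
every copy of $\Q$, so $A$ fails (iii).  Property (ii) passes to
subgroups, so no torsion-free group that includes $A$ has a blocking
basic subgroup.  Thus ``quotient'' in Theorem~\ref{main}(c) cannot be
replaced by ``subgroup.''

\begin{thebibliography}{99}

\bibitem{p-gp} K. Benabdallah and J. M. Irwin, ``An application of
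  $B$-high subgroups of abelian $p$-groups,'' \emph{J. Algebra} 34
  (1975) 213--216.

\bibitem{tf} A. Blass and J. M. Irwin, ``Basic subgroups and a freeness
  criterion for torsion-free abelian groups,'' in \emph{Abelian Groups
  and Modules (Dublin, 1998)}, Birkh\"auser (1999) 247--255.

\bibitem{disj} A. Blass and S. Shelah, ``Disjoint non-free subgroups of
  abelian groups,'' arXiv:math/0509406.

\bibitem{bs} A. Blass and S. Shelah, ``Basic subgroups and freeness, a
  counterexample,'' in \emph{Models, Modules and Abelian Groups}, de
  Gruyter (2008) 63--73; arXiv:0711.3031.

\bibitem{eklof} P. C. Eklof, ``On the existence of $\kappa$-free abelian
  groups,'' \emph{Proc. Amer. Math. Soc.} 47 (1975) 65--72.

\bibitem{em} P. C. Eklof and A. H. Mekler, \emph{Almost Free Modules:
  Set-theoretic Methods}, North-Holland Mathematical Library 46 (1990).

\bibitem{ex2} L. Fuchs and F. Loonstra, ``On the cancellation of modules
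  in direct sums over Dedekind domains,'' \emph{Indag. Math.} 33 (1971)
  163--169.

\bibitem{ms} M. Magidor and S. Shelah, ``When does almost free imply
  free? (For groups, transversals, etc.),'' \emph{J. Amer. Math. Soc.} 7
  (1994) 769--830.

\bibitem{sing} S. Shelah, ``A compactness theorem for singular
  cardinals, free algebras, Whitehead problem and transversals,''
  \emph{Israel J. Math.} 21 (1975) 319--349.

\bibitem{sh161} S. Shelah, ``Incompactness in regular cardinals,''
  \emph{Notre Dame J. Formal Logic} 26 (1985) 195--228.

\bibitem{sh521} S. Shelah, ``If there is an exactly $\lambda$-free
  abelian group then there is an exactly $\lambda$-separable one in
  $\lambda$,'' \emph{J. Symbolic Logic} 61 (1996) 1261--1278;
  arXiv:math/9503226.

\end{thebibliography}
\end{document}
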